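# One-Loop QCD Helicity Amplitudes for a $W$ or $Z$ Boson and Any Number of Like-Helicity Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an explicit formula, valid for every $n$, for the one-loop QCD correction to the annihilation of a massless quark pair into a lepton pair and $n$ photons of equal helicity, through a $W^\pm$, a $Z$ or a virtual photon. It is exact in the number of colors and includes all rational terms. The vector boson may be off shell, and radiation from the $W$ and the leptons is included. For $W^+W^-$, $W^\pm Z$ and $ZZ$ pairs with $n$ such photons, we reduce the amplitudes to integrals with at most seven propagators, whatever the value of $n$.

## 1 Introduction

The production of weak bosons together with photons at hadron colliders probes the cubic and quartic gauge couplings. Predictions that retain the angular correlations of the decay leptons are built from helicity amplitudes.

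Dixon, Kunszt and Signer [1] gave the one-loop QCD amplitudes for $W^+W^-$, $W^\pm Z$, $ZZ$, $W^\pm\gamma$ and $Z\gamma$ in the narrow-width approximation. These are now known at two loops [2], and the related amplitudes for a vector boson and a jet at three loops [3]. Analytic results have advanced more slowly in multiplicity. The one-loop amplitudes for $Z\gamma\gamma$ [4] follow from those for $e^+e^-\to4$ partons [5]. Those for $W\gamma$ plus a gluon are in [6], and $W\gamma\gamma$ is known analytically through two loops at leading color [7]. With three or more photons the one-loop amplitudes can be evaluated numerically [8], but we know of no analytic expression for them.

One-loop formulas for any multiplicity exist for maximally helicity violating (MHV) gluon amplitudes [9,10]. The work closest to ours is Mahlon's [11]. He computed the one-loop amplitudes for a massless fermion pair and $n$ like-helicity photons, without a weak boson. These vanish at tree level and are finite and rational.

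Here we obtain, for all $n$, the one-loop amplitudes for
$$
\bar q\,q'\to W^\pm\ \text{or}\ Z/\gamma^*\ (\to\ell\,\bar\ell')\ +\ n\gamma ,\tag{1.1}
$$
with all photons of the same helicity. These amplitudes are nonzero at tree level, so they contribute at next-to-leading order. The case $n=1$ contains all the one-loop $W\gamma$ and $Z\gamma$ amplitudes of [1].

The main difficulty is the rational part, which four-dimensional cuts miss. We show that, apart from a multiple of the tree amplitude, it is determined by the leading term of the integrand at large *light-like* loop momentum. There the photons can be summed exactly.

Section 2 derives the amplitudes, and the result is stated in section 2.5. Section 3 supplies the couplings. Section 4 treats massive boson pairs, and section 5 compares with [1].

## 2 Primitive amplitudes for $W^\pm+n\gamma$ and $Z+n\gamma$

### 2.1 Preliminaries

All momenta are outgoing and generic. The quark and antiquark are $1^-,2^+$, and the lepton and antilepton are $3^-,4^+$. Their charges are $Q_1,-Q_2,Q_3,-Q_4$, and we put $Q_W=Q_1-Q_2=Q_4-Q_3$. The photons have positive helicity and form a set $\Gamma$. For $S\subset\Gamma$ define
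$$
K_S=\sum_{k\in S}k_k,\quad P_{1S}=k_1+K_S,\quad P_{2S}=k_2+K_S,\quad P_{12S}=k_1+k_2+K_S .
$$
We write $s_{1S}=P_{1S}^2$, $s_{1Si}=(P_{1S}+k_i)^2$, and so on.

Spinor products obey $\langle ij\rangle[ji]=s_{ij}$. The vector $v=|a\rangle[b|$ is defined by $2v\cdot p=\langle a|p|b]$. Slashes are omitted in spinor strings. With a factor $\sqrt2$ moved into the coupling, the photon polarizations are $\varepsilon_k=|3\rangle[k|/\langle3k\rangle$.

For each $k\ne1$ we divide $|k\rangle$ by $\langle1k\rangle$ and multiply $|k]$ by the same factor. Then
$$
\langle1k\rangle=1,\qquad z_k\equiv\langle k3\rangle,\qquad \langle jk\rangle=z_j-z_k\equiv z_{jk},\tag{2.1}
$$
and leg 1 lies at $z=\infty$. The amplitude for the original spinors is the one computed with these, times the original value of $\langle13\rangle/(\langle12\rangle\langle14\rangle\prod_{k\in\Gamma}\langle1k\rangle^2)$.

For a spinor $\lambda$ with coordinate $z$ define
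$$
h_k(\lambda)=\frac{\langle3\lambda\rangle}{\langle3k\rangle\langle k\lambda\rangle}=\frac1{z_k-z}-\frac1{z_k},\qquad
E_k(b,a)=Q_1h_k(b)-Q_2h_k(a),\qquad
\gamma_i(K)=\frac{\langle1|K|i]}{\langle i|K|i]} .\tag{2.2}
$$
Arguments may be spinors, their coordinates, or leg labels.

Let $T$ be the set of photons emitted by the boson and the leptons, and let $U=\Gamma\setminus T$. For $S\subset U$ put
$$
\Omega_S(b,a)=\prod_{k\in S}\big[E_k(1,2)-E_k(b,a)\big]\prod_{k\in U\setminus S}E_k(b,a).\tag{2.3}
$$
In $\Omega_S^{i}$ and $\Omega_S^{ij}$ the indicated photons are first removed from $U$.

We use the four-dimensional helicity scheme with $D=4-2\epsilon$, and write
$$
A^{\rm tree}=\frac{-i\,\mathcal T}{\langle34\rangle},\qquad
A=\frac{-i\,c_\Gamma}{\langle34\rangle}\,(V\mathcal T+F)+O(\epsilon),\tag{2.4}
$$
$$
V=-\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}\Big)\Big(\frac{\mu_R^2}{-s_{12}}\Big)^{\epsilon}-\frac72,\qquad
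c_\Gamma=\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{(4\pi)^{2-\epsilon}\,\Gamma(1-2\epsilon)} .
$$

Closed quark loops vanish at this order by color conservation. Let $\ell$ be the four-dimensional part of the gluon momentum $\ell_D$, and put $u=\ell_D^2=\ell^2-\mu^2$. Contracting the two gluon vertices gives $V\mathcal T+F=\int\mathcal I$, where
$$
\mathcal I=-\frac1u\sum_{\rm graphs}\frac{[\bar\psi|\,p_0\,v_1\,p_1\cdots v_m\,p_m\,|\psi\rangle}{p_0^2\cdots p_m^2},\qquad p_k=\ell_D+y_k .\tag{2.5}
$$
The $v_k$ are the polarizations, including charges, attached inside the loop. The $y_k$ are the tree-level quark momenta, starting from the side of leg 1. The spinors $\psi$ and $\bar\psi$ are the tree currents outside the loop that contain legs 1 and 2. Bubbles on external legs are omitted.

The measure is normalized so that the scalar bubble is $I_2(K^2)=1/\epsilon+2-\ln(-K^2/\mu_R^2)$. With $I_3$ the one-mass scalar triangle,
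$$
V=-s_{12}I_3(s_{12})-\tfrac32I_2(s_{12})-\tfrac12 .\tag{2.6}
$$

### 2.2 Tree-level currents

The basic currents below go back to [12], and we derive the forms we need. For null $p$,
$$
\sum_{i\in C}\frac{2\varepsilon_i\cdot(p+K_C)}{h_i(p)}=\frac{\langle3|(p+K_C)K_C|p\rangle}{\langle3p\rangle}=(p+K_C)^2 .\tag{2.7}
$$
Also $\langle1|\varepsilon_i=h_i(1)\langle1|k_i$. These two identities show that the Dirac recursions for the quark currents are solved by
$$
\langle\psi_A|=\phi(A)\langle1|,\qquad |\bar\psi_B]=\bar\phi(B)\frac{P_{2B}|3\rangle}{\langle23\rangle},\tag{2.8}
$$
where $\phi(A)=\prod_{k\in A}Q_1h_k(1)$ and $\bar\phi(B)=\prod_{k\in B}(-Q_2h_k(2))$.

For any $\lambda$ define
$$
H_C=\prod_{k\in C}h_k(\lambda),\quad \alpha_A=\prod_{k\in A}Q_1[h_k(1)-h_k(\lambda)],\quad \bar\alpha_B=\prod_{k\in B}Q_2[h_k(\lambda)-h_k(2)].
$$
Comparing the coefficients of $|2]$ and of each $|k]$ gives
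$$
\sum_{C\sqcup B'=B}Q_2^{|C|}H_C\,|\bar\psi_{B'}]=\bar\alpha_B\,\frac{P_{2B}|\lambda\rangle}{\langle2\lambda\rangle}.\tag{2.9}
$$

The boson current that couples to the quarks has momentum $q_T=k_3+k_4+K_T$. Apart from the factor $1/\langle34\rangle$ in (2.4), it is $v_T=-\Theta_T\,|3\rangle\langle3|q_T$, where
$$
\Xi_T\equiv q_T^2\,\Theta_T+Q_W\sum_{i\in T}2\varepsilon_i\cdot q_T\,\Theta_{T\setminus i}=M^2\Theta_T+\prod_{k\in T}\big(-Q_4h_k(4)\big).\tag{2.10}
$$
To see this, note that leg 3 does not radiate in our gauge. By (2.8), the lepton source is then proportional to $|3\rangle\langle3|q_T$. All polarizations contain $|3\rangle$, so their mutual products vanish and the quartic vertex drops out. The cubic vertex maps $v=|3\rangle\langle3|q$ to
$$
(2\varepsilon_i\cdot q)\,v-(2v\cdot k_i)\,\varepsilon_i=2\varepsilon_i\cdot q\;|3\rangle\langle3|(q+k_i),
$$
which is transverse and of the same form. This proves (2.10), which fixes $\Theta_T$ by finite iteration from $\Theta_\emptyset=1/(s_{34}-M^2)$. For a neutral boson no iteration is needed.

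Now insert $v_T$ between the currents (2.8), write $Q_1=Q_W+Q_2$, and apply (2.9) at $\lambda=1$. Momentum conservation replaces $P_{2B}|1\rangle$ by $-(q_T+K_C)|1\rangle$, and (2.10) gives
$$
\mathcal T=\sum_{T\sqcup C\sqcup B=\Gamma}\Theta_T\,\langle3|q_TP_{2B}|1\rangle\,Q_W^{|C|}H_C\,\bar\alpha_B\Big|_{\lambda=1}
=\frac{\langle13\rangle^2}{\langle12\rangle}\sum_T\Xi_T\prod_{k\in U}E_k(1,2).\tag{2.11}
$$
The prefactor equals 1 under (2.1), and is shown for use in the cuts.

We also need a line with both ends off shell. Let $\Delta_C(p)$ be the massless scalar line running from momentum $p$ to $p+K_C$, with vertices $2\varepsilon_k\cdot(\text{line momentum})$, summed over orderings. Then $\Delta_\emptyset=1/p^2$, and otherwise
$$
\Delta_C(p)=\sum_{i\in C}\ \prod_{j\in C\setminus i}h_j(i)\sum_{A\subset C\setminus i}\frac{(-1)^{|A|}\;2\varepsilon_i\cdot(p+K_A)}{(p+K_A)^2\,(p+K_A+k_i)^2}.\tag{2.12}
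$$
This is Mahlon's two-propagator form [11,12], with the orderings summed.

To prove it, shift $p\to p+t|3\rangle[\eta|$. The vertices are unchanged, so both sides vanish at large $t$. Suppose $p+K_A$ becomes null, with spinor $\lambda$. By (2.7), the pole of the left side has coefficient $(-1)^{|A|}H_C$. That of the right side has coefficient $(-1)^{|A|}\sum_ih_i(\lambda)\prod_{j\neq i}h_j(i)$. These agree, since they have the same poles in $z$ and both vanish at $z=0$.

Because $\varepsilon_ik_i|s\rangle=0$, the square of the Dirac operator acts on angle spinors as the scalar wave operator. The line for a quark of charge $Q$ is therefore
$$
\mathcal S_C(p)|s\rangle=Q^{|C|}\Big(\Delta_C(p)\,p-\sum_{i\in C}\Delta_{C\setminus i}(p+k_i)\,\varepsilon_i\Big)|s\rangle .\tag{2.13}
$$
The currents that contain the boson and the photons $Y=\Gamma\setminus X$ follow:
$$
|\bar\Psi_Y]=-\frac{P_{1X}|3\rangle}{z_2}\sum_{C\sqcup T\sqcup B=Y}Q_1^{|C|}\Delta_C(P_{1X})\,\Theta_T\,\langle3|q_TP_{2B}|3\rangle\,\bar\phi(B),\tag{2.14}
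$$
$$
\langle\Psi_Y|=-\sum_{A\sqcup T\sqcup C=Y}\phi(A)\,Q_2^{|C|}\Delta_C(P_{1A}+q_T)\Big(\Xi_T\langle3|+\Theta_T\langle3|q_TP_{1A}|3\rangle\,\langle1|\Big).\tag{2.15}
$$
The first is (2.13) with $s=3$. For the second, anticommute $P_{1A}$ and $\varepsilon_i$ through $v_T$, and use the Dirac recursion for $\langle\psi_A|$ and the definition of $\Xi_T$.

### 2.3 Unitarity cuts

The amplitude is a combination of scalar boxes, triangles and bubbles with $\epsilon$-independent coefficients, plus a rational term. The combination is fixed by the four-dimensional two-particle cuts [9]. We normalize a cut as a phase-space average $\langle\mathcal C\rangle$, so that $I_2$ has cut 1.

A tree without the boson, with at least four legs and only one negative helicity, vanishes. This removes the channels that contain only photons, and it fixes the helicity of a cut gluon. The remaining trees are MHV, and their photon dependence is a product of eikonal factors [13]. On the lepton side they are given by (2.11), where a positive-helicity gluon acts as a photon coupled only to the quarks.

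Let $z,w$ be the coordinates of the cut spinors $b,a$. The coefficient of $\Xi_T$ has three kinds of cut:

| Channel $K$ | Lines $b,a$ | $\mathcal C(z,w)$ |
|---|---|---|
| $P_{12S}$ | quark, antiquark | $\dfrac{z^2\,\Omega_S(z,w)}{(z_2-w)(z-w)}$ |
| $P_{1S}$, $S\ne\emptyset$ | quark, gluon | $-\dfrac{z^2\,\Omega_S(z,2)}{(z_2-w)(z-w)}$ |
| $P_{2S}$, $S\ne\emptyset$ | gluon, antiquark | $-\dfrac{(z-w)\,\Omega_S(1,w)}{z_2-w}$ |

The first row is normalized by the vertex graph in (2.5). Its cut is the tree $\langle b3\rangle^2/\langle ba\rangle$ times
$$
-\frac{\langle1a\rangle[b2]}{s_{1b}}=\frac{\langle1a\rangle^2}{\langle1b\rangle\langle2a\rangle}.
$$
The normalizations of the other rows follow because a box must have the same coefficient in each of its channels.

**Boxes.** As a function of spinors, $\langle ba\rangle\,\mathcal C$ has simple poles at $b=i\in U\cup\{1\}$ and at $a=j\in U\cup\{2\}$. No term has both poles with $i=j$. We remove the double residues by subtracting multiples of
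$$
\mathcal K_{ij}=\frac{\langle ij\rangle\langle ba\rangle}{\langle ib\rangle\langle ja\rangle}.
$$
In the first row, for $i,j\notin S$, the multiples are
$$
\mathcal K_{ij}:\ -\frac{Q_1Q_2\,z_i^2\,\Omega^{ij}_S(i,j)}{z_{2j}\,z_{ij}^3},\qquad
\mathcal K_{i2}:\ \frac{Q_1z_i^2\,\Omega^i_S(i,2)}{z_{i2}^3},\qquad
\mathcal K_{1j}:\ -\frac{Q_2\,\Omega_S^j(1,j)}{z_{2j}}.\tag{2.16}
$$
Moving $i$ or $j$ into $S$ reverses the sign. The second row gives the opposite coefficient for $\mathcal K_{i2}$, and the third row does so for $\mathcal K_{1j}$. The term $\mathcal K_{12}$ occurs only for $S=\emptyset$, and gives $-s_{12}I_3\,\mathcal T$.

To average $\mathcal K_{ij}$, go to the rest frame of $K$ and choose a stereographic coordinate with $|i\rangle$ at infinity. The spinor $K|i]$ is then at the origin, and the cut momenta are at $\zeta$ and $\omega=-1/\bar\zeta$. The measure is $d^2\omega/[\pi(1+|\omega|^2)^2]$.

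The azimuthal average of $\mathcal K_{ij}=(\zeta-\omega)/(\omega_j-\omega)$ is $1+|\omega|^{-2}$ for $|\omega|>|\omega_j|$, and zero otherwise. Hence
$$
\langle\mathcal K_{ij}\rangle=\ln\big(1+|\omega_j|^{-2}\big)=\ln\frac{\langle i|K|i]\langle j|K|j]}{\langle i|K|j]\langle j|K|i]} .\tag{2.17}
$$
Put $s=(P+k_i)^2$, $t=(P+k_j)^2$ and $P'=P+k_i+k_j$. The finite two-mass box function [5,9] is
$$
\begin{aligned}
{\rm Ls}(P;i,j)={}&{\rm Li}_2\Big(1-\frac{P^2P'^2}{st}\Big)-\frac12\ln^2\frac st\\
&-\sum_{x=s,t}\Big[{\rm Li}_2\Big(1-\frac{P^2}x\Big)+{\rm Li}_2\Big(1-\frac{P'^2}x\Big)\Big].
\end{aligned}\tag{2.18}
$$
It is a combination of a scalar box and triangles. Its cut is (2.17) in the channels $s,t$, and minus (2.17) in the channels $P^2,P'^2$. This matches the signs found above, and yields (2.28) below.

**Bubbles.** By partial fractions, the rest of $\mathcal C$ is a sum of terms with at most one such pole, say at $i$. In the above coordinates each term is $f(\zeta,\omega)/(\zeta-\omega)$, where $f$ has degree at most two in one variable and at most one in the other. Only the monomials $\zeta$ and $\omega$ survive the azimuthal integral, and they give $+\frac12$ and $-\frac12$.

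The average of each term is thus the value, at the spinor $K|i]$, of its contribution to
$$
\beta(z)=\lim_{w\to z}\tfrac12\big[\mathcal C(z,w)+\mathcal C(w,z)\big]=\tfrac12(\partial_z-\partial_w)\big[(z-w)\,\mathcal C\big]_{w=z}.
$$
This is a form of the bubble formula of [14]. The $\mathcal K_{ij}$ vanish at $w=z$, so $\beta$ may be computed from the whole cut.

In the third row $\beta=0$. At infinity, $\beta$ tends to $-\frac32\Omega_S(1,1)$ in the first row and to zero in the second. The bubble coefficient is $\beta(\infty)$ plus the polar parts at the points $z_i$, each evaluated at $K|i]$. This evaluation sets $1/(z-z_i)=-\gamma$, where $\gamma=\gamma_i(K)$. For $f$ regular at $z=w=z_i$, a term in $(z-w)\,\mathcal C$ therefore contributes
$$
\frac{f}{z_i-z}\ \to\ \tfrac12\gamma^2f-\gamma\,\partial_wf,\qquad\quad
\frac{f}{w-z_i}\ \to\ \tfrac12\gamma^2f-\gamma\,\partial_zf ,\tag{2.19}
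$$
with the right sides taken at $z=w=z_i$.

Each polar part occurs with opposite signs in the channels $K$ and $K+k_i$, and $\gamma_i$ is the same in both. This also holds for $i=2$. So (2.19) multiplies $\ln[(K+k_i)^2/K^2]$. The absent channel $K=k_1$ causes no exception, since $\gamma_i(k_1)=0$.

Finally, $\sum_S\Omega_S(1,1)=\prod_{k\in U}E_k(1,2)$. The terms $\beta(\infty)$ thus give $-\frac32I_2(s_{12})\,\mathcal T$ and the first line of (2.29). The polar parts give its other lines.

### 2.4 Rational terms from the light cone

Consider a sum of one-loop integrands in which each term with $r$ propagators has numerator degree at most $r-1$, counting $\mu^2$ as degree two. Equation (2.5) is of this type. Eliminate $\mu^2=\ell^2-u$ and scale $(\ell,u)\to t(\ell,u)$. Then
$$
\mathcal I=G(\ell,u)/t+O(t^{-2}),
$$
where $G$ has denominators $d(y)=u+2\ell\cdot y$. Let $G_3(\ell)$ be the coefficient of $u^{-3}$ in $G$ at large $u$. It is quadratic in $\ell$. With $R$ the rational term of $\int\mathcal I$, define
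$$
\rho=R-\tfrac1{16}\,\Box_\ell\,G_3 .\tag{2.20}
$$

**Lemma.** *The quantity $\rho$ depends only on the values of $G$ on the cone $\ell^2=0$.*

We assume that the points $y$ within each term are in general position. We also assume that any two or three linearly independent differences of the $y$'s have nonzero Gram determinant. Both conditions hold for our integrands at generic momenta.

*Proof.* By linearity it suffices to show that $\rho=0$ if $G$ vanishes on the cone. Integrand reduction [8] preserves the degree bound. After reduction, $G$ is a combination of terms
$$
\frac{\ell^2\,(b\cdot\ell)}{d\,d\,d\,d},\qquad\frac{\ell^2}{d\,d\,d},\qquad\frac{(n_\pm\cdot\ell)^2}{d\,d\,d},\qquad\frac{b\cdot\ell}{d\,d},\qquad\frac1d ,
$$
where $n_\pm$ are the two null normals to the plane of the triangle. The only source of $R$ is $\int\mu^2/(p_0^2p_1^2p_2^2)=\frac12$, which corresponds to the second type. Since $\Box\,\ell^2=8$, the first two types have $\rho=0$. They also vanish on the cone. It remains to show that a sum of the last three types that vanishes on the cone is identically zero.

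Fix a triangle, and approach the point on the cone where $\ell=n_-$ and its three denominators vanish. Up to overall scale, these denominators are local coordinates there. The terms of degree $-3$ in them are precisely the $(n_+\cdot\ell)^2$ terms of the triangles lying in the same affine plane. The sum of these terms must therefore vanish identically, on or off the cone. The same holds with $n_\pm$ exchanged.

What remains has the form $\sum_ya_y(\ell)/d(y)$, with
$$
a_y=\text{const}+\sum_K\frac{b_K\cdot\ell}{K\cdot\ell}
$$
and no two $K$'s parallel. Each $a_y$ vanishes on the cone, so $b_K\cdot\ell$ vanishes on the set $\ell^2=K\cdot\ell=0$. This complex set spans the hyperplane $K\cdot\ell=0$, even for null $K$. Hence $b_K\propto K$, so $a_y$ is constant and therefore zero. ∎

We need two values of $\rho$:
$$
\rho\Big[\frac{b\cdot\ell}{d(y)\,d(y')}\Big]=\frac14\,b\cdot(y+y'),\qquad
\rho\Big[\frac{\langle1|\ell|\eta]\langle1|\ell|i]}{d(y')\,d(y)\,d(y+k_i)}\Big]=-\frac12\,[i\eta]\,\gamma_i(y-y').\tag{2.21}
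$$
In the first, $R=0$ and $G_3=-2(b\cdot\ell)\,\ell\cdot(y+y')$.

In the second, the numerator is $(2a\cdot\ell)(2b\cdot\ell)$ with $a\cdot b=b\cdot k_i=0$, so $\Box G_3=0$. Averaging over the two transverse directions gives $R=a_\perp\cdot b_\perp=-a_\parallel\cdot b_\parallel$, and $b_\parallel=\gamma_i(y-y')\,k_i$.

For the amplitude itself, (2.5) gives
$$
G=-\frac1u\sum_{\rm graphs}\frac{\langle\psi|\ell|\bar\psi]\,\prod_k2v_k\cdot\ell}{d(y_0)\cdots d(y_m)} .
$$
Only vertex and self-energy graphs contribute to $\frac1{16}\Box G_3$. They give $-\frac14$ and $+\frac14$ times the underlying tree graph. A quark line has one more vertex than it has propagators, so
$$
R=-\tfrac14\mathcal T+\rho .\tag{2.22}
$$

On the cone put $\ell=|\lambda\rangle[\tilde\lambda|$ with $\langle1\lambda\rangle=1$. Then $2\varepsilon_k\cdot\ell=h_k(\lambda)\,2k_k\cdot\ell$. By the eikonal identity, a quark segment carrying the photons $C$ sums to
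$$
Q^{|C|}H_C\sum_{A\subset C}\frac{(-1)^{|A|}}{d(y+K_A)} .
$$
Combine this with (2.9) and with $2\ell\cdot P_{2B}=u-d(-P_{2B})$. The graphs with the boson inside the loop, on the antiquark side of it, and on the quark side of it give, respectively,
$$
\begin{aligned}
G^{(1)}&=\sum_T\Theta_T\,\frac{z\,\langle3|q_T|\tilde\lambda]}{z_2-z}\sum_{A\sqcup C\sqcup B=U}\frac{\alpha_A\,Q_W^{|C|}H_C\,\bar\alpha_B}{d(P_{1A})}\Big(\frac1{d(-P_{2B})}-\frac1u\Big),\\
G^{(2)}&=-\sum_{X\ne\emptyset}[\tilde\lambda\,\bar\Psi_{\Gamma\setminus X}]\sum_{A\sqcup C=X}\frac{\alpha_A\,Q_1^{|C|}H_C}{u\;d(P_{1A})},\\
G^{(3)}&=-\sum_{X\ne\emptyset}\frac{\langle\Psi_{\Gamma\setminus X}\,\lambda\rangle}{z_2-z}\sum_{C\sqcup B=X}(-Q_2)^{|C|}H_C\,\bar\alpha_B\Big(\frac1{d(-P_{2B})}-\frac1u\Big).
\end{aligned}\tag{2.23}
$$

Expand the coefficient of each set of denominators in partial fractions in $z$. This gives its value at infinity, plus simple poles at the $z_i$, where $i$ is a photon or leg 2. The pole terms pair up as
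$$
\frac1{z_i-z}\Big(\frac1{d(y)}-\frac1{d(y+k_i)}\Big)=\frac{\langle1|\ell|i]}{d(y)\,d(y+k_i)} .\tag{2.24}
$$
Also $[\tilde\lambda\,\eta]=\langle1|\ell|\eta]$. On the cone, $G$ is therefore a sum of the two structures in (2.21), and the lemma lets us read off $\rho$.

**Boson inside the loop.** The pole of photon $i$ has weight $-Q_1$, $Q_W$ or $Q_2$ according as $i$ lies in $A$, $C$ or $B$. Pairing these terms produces the factor
$$
(Q_1+Q_2)\,\gamma_i(P_{1A}+P_{2B})-Q_1\,\gamma_i(P_{1A}).
$$
The pole at $z_2$ occurs only for $B=\emptyset$. Summing over the other photons gives (2.30).

At infinity only $A=\emptyset$ survives. The first formula in (2.21) then gives $-\frac14$ times the first expression in (2.11). Together with (2.22), this supplies the constant $-\frac12$ in (2.6).

**Boson on the antiquark side.** The term at infinity contributes nothing, since $\langle1|k_1=0$. The photon poles give $\sum_X[\chi_X\,\bar\Psi_{\Gamma\setminus X}]$, with $\chi_X$ as in (2.31).

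**Boson on the quark side.** All terms are bubbles. By (2.21), the expression (2.24) has $\rho=\frac12\langle1|y|i]$, and $1/d(y)-1/u$ has $\rho=-\frac12y^2$. The pole at $z_2$ gives zero. The result is $\sum_X\langle\Psi_{\Gamma\setminus X}\,\bar\chi_X\rangle$, where
$$
\begin{aligned}
|\bar\chi_X\rangle={}&\frac{Q_2}2\sum_{i\in X}\frac{|i\rangle}{z_{2i}}\sum_{C\sqcup B=X\setminus i}(-Q_2)^{|C|}H_C\,\bar\alpha_B\Big|_{\lambda=i}\langle1|P_{2B}|i]\\
&-\frac{|1\rangle}2\sum_{C\sqcup B=X}(-Q_2)^{|C|}H_C\,\bar\alpha_B\Big|_{\lambda=1}P_{2B}^2 .
\end{aligned}\tag{2.25}
$$
Expand $P_{2B}$ in the photon momenta. At most two photons then appear explicitly, and every other photon sums to $-Q_2h_k(2)$. The terms with one and two explicit photons simplify to (2.32) on using
$$
|i\rangle=|j\rangle+z_{ij}|1\rangle .\tag{2.26}
$$

### 2.5 Virtual primitive amplitudes

For every $n$, the amplitude is (2.4), with $\mathcal T$ given by (2.11) and
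$$
\boxed{\,F=\sum_{T\subset\Gamma}\Big[\Xi_T\big(F^{\rm box}+F^{\log}\big)+\Theta_T\,F^{\rm rat}\Big]+\sum_{\emptyset\ne X\subset\Gamma}\Big([\chi_X\,\bar\Psi_{\Gamma\setminus X}]+\langle\Psi_{\Gamma\setminus X}\,\bar\chi_X\rangle\Big).}\tag{2.27}
$$
The tree-level factors are given in (2.10), (2.14) and (2.15).

In the next three equations, $i$ and $j$ run over $U=\Gamma\setminus T$, and $S$ runs over the subsets of the remaining photons of $U$. Sums over $i\ne j$ are over ordered pairs. The box terms are
$$
\begin{aligned}
F^{\rm box}={}&Q_1Q_2\sum_{i\ne j,\,S}\frac{z_i^2\,\Omega^{ij}_S(i,j)}{z_{2j}\,z_{ij}^3}\,{\rm Ls}(P_{12S};i,j)
+Q_1\sum_{i,S}\frac{z_i^2\,\Omega^i_S(i,2)}{z_{i2}^3}\,{\rm Ls}(P_{1S};i,2)\\
&-Q_2\sum_{j,S}\frac{\Omega^j_S(1,j)}{z_{2j}}\,{\rm Ls}(P_{2S};1,j).
\end{aligned}\tag{2.28}
$$
With the abbreviations $\gamma_i=\gamma_i(P_{12S})$ and $\gamma_i'=\gamma_i(P_{1S})$, the logarithms are
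$$
\begin{aligned}
F^{\log}={}&\frac32\sum_S\Omega_S(1,1)\ln\frac{s_{12S}}{s_{12}}\\
&+\sum_{i,S}\ln\frac{s_{12Si}}{s_{12S}}\ \Big[\tfrac12(Q_1+Q_2)\gamma_i^2-\gamma_i\,(Q_1\partial_w+Q_2\partial_z)\Big]\frac{z^2\,\Omega^i_S(z,w)}{z_2-w}\bigg|_{z=w=z_i}\\
&-Q_1\sum_{i,\,S\ne\emptyset}\ln\frac{s_{1Si}}{s_{1S}}\ \Big(\frac{\gamma_i'^2}2-\frac{\gamma_i'}{z_{2i}}\Big)\frac{z_i^2\,\Omega_S^i(i,2)}{z_{2i}}\\
&+\sum_{S\ne\emptyset}\ln\frac{s_{12S}}{s_{1S}}\ \Big[\tfrac12\gamma_2'^2-\gamma_2'\,\partial_z\Big]\,z^2\,\Omega_S(z,2)\Big|_{z=z_2}.
\end{aligned}\tag{2.29}
$$
The rational pieces are
$$
\begin{aligned}
F^{\rm rat}={}&-\frac12\sum_{i,S}\frac{z_i\,\langle3|q_T|i]}{z_{2i}}\Big[(Q_1+Q_2)\,\gamma_i\,\Omega^i_S(i,i)-Q_1\,\gamma_i'\,\Omega^i_S(i,2)\Big]\\
&-\frac12\,z_2\,\langle3|q_T|2]\sum_S\gamma_2'\,\Omega_S(2,2),
\end{aligned}\tag{2.30}
$$
$$
[\chi_X|=\frac{Q_1^{|X|}}2\sum_{i\in X}[i|\sum_{A\sqcup C=X\setminus i}\gamma_i(P_{1A})\prod_{k\in A}\frac1{z_{ik}}\prod_{k\in C}h_k(i),\tag{2.31}
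$$
$$
|\bar\chi_X\rangle=\frac{Q_2}2\sum_{i\in X}\bar\phi(X\setminus i)\,\frac{[2i]}{z_{2i}}\,|2\rangle+\frac{Q_2^2}2\sum_{i\ne j\in X}\bar\phi(X\setminus\{i,j\})\,\frac{[ij]}{z_{ij}\,z_{2i}}\,|i\rangle .\tag{2.32}
$$
The transcendental functions are defined for negative invariants and continued with $s\to s+i0$. For $P^2=0$, (2.18) is the function ${\rm Ls}_{-1}(s/P'^2,t/P'^2)$ of [1].

## 3 Dressing with electroweak couplings

For the $W^-$ take $(Q_1,Q_2,Q_4)=(\frac23,-\frac13,0)$, and for the $W^+$ take $(-\frac13,\frac23,-1)$. With $M^2=M_W^2-iM_W\Gamma_W$, the tree amplitude is, up to an overall phase,
$$
\mathcal A^{\rm tree}=(\sqrt2\,e)^n\,\frac{e^2}{\sin^2\theta_W}\,V_{ud}\,\delta_{i_1}^{\bar\imath_2}\,A^{\rm tree}.\tag{3.1}
$$

For the neutral current take $Q_1=Q_2=Q_q$ and $Q_4=Q_\ell$. Then
$$
\mathcal A^{\rm tree}=2e^2(\sqrt2\,e)^n\,\delta_{i_1}^{\bar\imath_2}\Big[Q_qQ_\ell\,A^{\rm tree}\big|_{M=0}+v_qv_\ell\,A^{\rm tree}\big|_{M^2=M_Z^2-iM_Z\Gamma_Z}\Big].\tag{3.2}
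$$
Here $v_f=2(I_f-Q_f\sin^2\theta_W)/\sin2\theta_W$, and $I_f$ is the third component of weak isospin. For a right-handed fermion line, set $I_f=0$, exchange its two labels, and reverse the sign of its charge inside $A^{\rm tree}$.

The amplitudes with all photons of negative helicity follow, up to an overall sign, from
$$
1\leftrightarrow2,\quad3\leftrightarrow4,\quad Q_1\leftrightarrow Q_2,\quad Q_3\leftrightarrow Q_4,\quad\langle ab\rangle\leftrightarrow[ab].
$$
In every case the one-loop amplitude is obtained by replacing $A^{\rm tree}$ with $g^2\frac{N_c^2-1}{N_c}A$.

## 4 Two massive bosons in the final state

Now attach $N$ bosons of arbitrary polarization to the quark line, in a fixed order, together with the positive-helicity photons. Radiation from the bosons and their decay products is absorbed in their tree-level polarization vectors. For $W^+W^-$, $W^\pm Z$ and $ZZ$, the box-parent graphs of [1] have $N=2$ and the triangle-parent graphs have $N=1$.

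If $\mathcal T$ denotes the corresponding sum of tree graphs, then
$$
\int\mathcal I=-\sum\int\frac1u\,[\bar\psi|\,\mathcal S_{C_0}\,v_1\,\mathcal S_{C_1}\cdots v_m\,\mathcal S_{C_m}\,|\psi\rangle-\frac N2\,\mathcal T+O(\epsilon).\tag{4.1}
$$
Here $v_1,\dots,v_m$ are those of the $N$ bosons that lie inside the loop. The sum runs over the positions of the loop and the distributions of the photons, again omitting bubbles on external legs. Each $\mathcal S_C$ is given by (2.12) and (2.13), with four-dimensional numerators and $D$-dimensional denominators.

Every integral in (4.1) has at most $2N+3$ propagators. For boson pairs this is seven, compared with up to $n+4$ in the Feynman graphs.

To prove (4.1), note that the two integrands agree at $\mu=0$ by (2.13), so they have the same cuts. Both obey the degree bound of section 2.4. Taking $\mu=0$ and $\ell=t\ell_1+\ell_0$, with $\ell_1$ null and $t\to\infty$, shows that their leading parts agree on the cone. By the lemma, the integrals differ only through $\frac1{16}\Box G_3$.

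Only terms with at most three propagators contribute to $G_3$:

- For $m=0$ and $|C_0|\le1$, the two integrands contribute equally.
- For $m=0$ and $|C_0|\ge2$, the new terms cancel, since $\sum_A(-1)^{|A|}=0$ in (2.12).
- At a boson vertex, the four-dimensional identity $\ell\,v\,\ell=(2v\cdot\ell)\,\ell-\ell^2v$ adds $\ell^2\mathcal T$ to $G_3$.

The integrals on the right of (4.1), with their sign, therefore exceed $\int\mathcal I$ by $N\mathcal T/2$. This proves the formula.

## 5 Concluding remarks

For $n=0$, eq. (2.27) gives $F=0$, as required by the quark form factor. For $n=1$, label the photon 5 and put $\gamma=\gamma_5(k_1+k_2)$ and $\gamma'=\gamma_2(k_1+k_5)$. Then $F=\Xi_\emptyset\,(Q_2f^a+Q_1f^b)$, where
$$
f^a=-\frac{{\rm Ls}(k_2;1,5)}{z_{25}}+\frac{(1-\gamma z_5)(3-\gamma z_5)}{2z_{25}}\ln\frac{s_{34}}{s_{12}}+\frac{(1-\gamma z_5)\,\langle3|4|5]}{2z_{25}\,s_{34}},
$$
$$
\begin{aligned}
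f^b={}&\frac{z_5^2}{z_{52}^3}\,{\rm Ls}(k_1;5,2)+\frac{z_5^2}{z_{25}}\Big(\frac{\gamma^2}2-\frac\gamma{z_{25}}\Big)\ln\frac{s_{34}}{s_{12}}\\
&+\frac{z_2}{z_{25}}\Big(\frac{\gamma'^2z_2}2-\gamma'\,\frac{z_2-2z_5}{z_{25}}\Big)\ln\frac{s_{34}}{s_{15}}-\frac{\gamma z_5\langle3|4|5]+\gamma'z_2\langle3|4|2]}{2z_{25}\,s_{34}} .
\end{aligned}
$$
Using momentum conservation, these equal $-\langle34\rangle F^{a}_\gamma$ and $-\langle34\rangle F^{b}_\gamma$ of [1], including the rational terms.

The spinor $\chi$ and the second term of $\bar\chi$ first contribute at $n=2$. They can be checked against each other by removing the boson, since each then computes the finite amplitude for $1^-2^+\gamma_i^+\gamma_j^+$ from one end of the quark line. For $Q_1=Q_2=Q$ and $k_1+k_2+k_i+k_j=0$, the two expressions agree:
$$
[\chi_{\{i,j\}}\,2]=\sum_{X\ne\emptyset}\langle\psi_{\{i,j\}\setminus X}\,\bar\chi_X\rangle=\frac{Q^2}2\,\frac{[ij]}{z_{ij}}\Big(\frac1{z_{2i}}+\frac1{z_{2j}}\Big).
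$$
These checks are analytic. We have made no numerical comparison with other calculations.

Equation (2.27) gives the complete one-loop QCD correction to (1.1) for like-helicity photons. A full cross section also needs the mixed photon helicities, which we have not computed. For massive boson pairs, (4.1) bounds the size of the integrals uniformly in $n$, but we have not written them out in integrated form.
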